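\documentclass[onecolumn,10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\toP}{\overset{\mathbb{P}}{\rightarrow}}

\begin{document}

\title{A short proof of the stable limit theorem for\\ multiple Wiener-It\^{o} integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Peccati and Taqqu on the stable
convergence of multiple Wiener-It\^{o} integrals to Gaussian mixtures,
including its assertion about the adapted projection of the Malliavin
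derivative. An operator inequality shows that the future conditional
variances of the integral are almost known in advance, and the energy formula
for increasing processes passes this property on to the quadratic variation.
The argument works directly on any separable Hilbert space, with any
continuous resolution of the identity.
\end{abstract}

\section{Introduction}

Let $X$ be an isonormal Gaussian process over a Hilbert space $\HH$, fix
$d\geq 2$, and consider multiple Wiener-It\^{o} integrals
$F_n=I_d^X(f_n)$. This paper is concerned with conditions on the kernels
$f_n$ under which $F_n$ converges stably to a centered Gaussian law with
random variance. The model for such results is the following theorem of
Nualart and Peccati, which is quoted only for comparison.

\begin{theorem}[{see \protect\cite{NuPe}}]
\label{T:NP}
Suppose that $\E F_n^2\to 1$. Then $F_n$ converges in law to $N(0,1)$ if and
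only if $\E F_n^4\to 3$, and if and only if $f_n\otimes_p f_n\to 0$ for
$p=1,\dots,d-1$.
\end{theorem}

Peccati and Taqqu \cite[Theorem 11]{PT} extended the sufficiency of the last
condition to mixed Gaussian limits. They use a resolution of the identity on
$\HH$ to build a filtration $(\F_s)$, and they split each contraction at a
time $t_n$. One part determines the limiting variance $Y$, and the other is
assumed to vanish. They conclude that the quadratic variation of the
martingale $\E[F_n\mid\F_s]$, which is the squared norm of the adapted
projection of $DF_n$, converges to $Y$, and that $F_n$ converges both stably
and conditionally. Our aim is to prove all of this (Theorem \ref{T:Main}
below) by a much shorter route.

\bigskip

The proof in \cite{PT} first treats $\HH=L^2(A\times[0,1])$, where the chaos
expansion of the quadratic variation can be computed. Its kernels are
contractions cut off by order constraints on the time variables, and they are
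estimated through an identity between multiple integrals and a decomposition
of the domains of integration. A unitary equivalence then carries the result
to general pairs formed by a Hilbert space and a resolution. Finally, stable
convergence comes from the Dambis-Dubins-Schwarz theorem, and conditional
convergence from the principle of conditioning \cite{PT07}. We know of no
other proof of the theorem. Theorem \ref{T:NP} has been reproved several times
(see e.g. \cite{NO,Nourdin}), and stable limit theorems based on Malliavin
integration by parts were obtained in \cite{NN,NNP}. The latter have different
hypotheses, involving $(u_n,DF_n)_{\HH}$ for a well-chosen representation
$F_n=\delta(u_n)$, and they do not address the quadratic variation.

\bigskip

We keep the martingale of \cite{NuPe,PT}, but we never expand its quadratic
variation. We work instead with the conditional variance
\[
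Z_s=\mathrm{Var}(F_n\mid\F_s),
\]
which the product formula gives at once (Lemma \ref{L:exp}). The hypothesis on
the contractions implies that $Z_s$ is almost $\F_{t_n}$-measurable, uniformly
in $s\geq t_n$ (Lemma \ref{L:op}). Since $Z_s$ is the conditional expectation
of the quadratic variation that remains after time $s$, expanding a square
shows that the quadratic variation is almost $\F_{t_n}$-measurable as well
(Lemma \ref{L:energy}). One application of It\^{o}'s formula finishes the
proof (Lemma \ref{L:ito}). No cut-off contraction, concrete model of $\HH$,
time change or decoupling is needed.

The individual devices are known. Lemma \ref{L:energy} is a centered form of
Meyer's energy formula for the potential of an increasing process
\cite[Ch. VI]{DM}. Measuring a contraction by the operator norm of the kernel
is familiar in the unconditional setting; see \cite{DS} and, recently,
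\cite{Assaad}. Capping the quadratic variation, as in Lemma \ref{L:ito}, is
customary in martingale limit theory \cite[Ch. 3]{HH}, and conditional second
moments also govern the conditional limit theorem of \cite{DeMe}. The final
passage to stable convergence follows \cite{PT}. Our contribution is the
combination of Lemmas \ref{L:op} and \ref{L:energy}, which replaces the
technical core of \cite{PT}.

\bigskip

Section 2 fixes the notation and collects the standard tools. Section 3
contains the theorem and its proof. For completeness, the Appendix recalls why
the Clark-Ocone formula holds in this setting.

\section{Preliminary definitions and results}

We work on one probability space $(\Omega,\F,\mathbb{P})$, with completed
$\sigma$-fields. The norm of $L^p(\mathbb{P})$ is written $\|\cdot\|_p$,
Hilbert norms are written $\|\cdot\|$, and $\toP$ denotes convergence in
probability. The symbol $C_d$ stands for a constant that depends only on $d$
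and may change from line to line.

\subsection{Hilbert spaces and resolutions of the identity}

Let $\HH$ be a real separable Hilbert space, with inner product
$(\cdot,\cdot)$, tensor powers $\HH^{\otimes k}$ and symmetric tensor powers
$\HH^{\odot k}$. By convention, $\HH^{\otimes 0}=\mathbb{R}$.

\bigskip

\textbf{Definition I --} The class $\mathcal{R}(\HH)$ of \textit{continuous
resolutions of the identity} consists of the non-decreasing families
$\pi=\{\pi_s:s\in[0,1]\}$ of orthogonal projections of $\HH$ such that
$\pi_0=0$, $\pi_1=\mathrm{Id}$, and $s\mapsto\pi_sh$ is continuous for each
$h\in\HH$.

\bigskip

On every $\HH^{\otimes k}$ we write
\[
P_s=\pi_s^{\otimes k},\qquad Q_s=\mathrm{Id}-P_s,
\]
the value of $k$ being clear from the context (for $k=0$, $P_s=1$ and
$Q_s=0$). These are orthogonal projections, and
\begin{equation}
P_sP_t=P_tP_s=P_t,\qquad Q_tQ_s=Q_s\qquad\text{for }t\leq s.  \label{nest}
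\end{equation}

We identify a tensor $g\in\HH^{\otimes k}\otimes\HH^{\otimes l}$ with a
Hilbert-Schmidt operator from $\HH^{\otimes l}$ to $\HH^{\otimes k}$, by
letting $a\otimes b$ act as $x\mapsto(b,x)a$. Then $\|g\|$ is the
Hilbert-Schmidt norm, $\|g\|_{\op}\leq\|g\|$,
$\|Tg\|\leq\|T\|_{\op}\|g\|$ for bounded $T$, and $\pi_s^{\otimes(k+l)}g$ is
the operator $P_sgP_s$. In particular, $f\in\HH^{\odot d}$ defines operators
$A_r:\HH^{\otimes(d-r)}\to\HH^{\otimes r}$, $r=0,\dots,d$, with
$\|A_r\|=\|f\|$. The usual contractions of $f$ are
$f\otimes_{d-r}f=A_rA_r^{\ast}$.

\subsection{Gaussian processes and the representation theorem}

Let $X=\{X(h):h\in\HH\}$ be an isonormal Gaussian process, with Malliavin
derivative $D=D_X$ and multiple integrals $I_k=I_k^X$. Non-symmetric kernels
are symmetrized before integration, and $I_0$ is the identity on $\mathbb{R}$.
A resolution $\pi\in\mathcal{R}(\HH)$ generates the filtration
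\[
\F_s=\F_s^{\pi}(X)=\sigma\{X(\pi_sh):h\in\HH\},\qquad s\in[0,1].
\]
We use the following textbook facts (see \cite{Janson,Nualart}). For
$g\in\HH^{\otimes k}$,
\begin{equation}
\|I_k(g)\|_2^2\leq k!\,\|g\|^2,\qquad
\E[I_k(g)\mid\F_s]=I_k(\pi_s^{\otimes k}g),  \label{cond}
\end{equation}
with equality in the first relation if $g$ is symmetric. (The second relation
shows that the filtration is continuous.) For $f\in\HH^{\odot d}$, one has the
product formula and the hypercontractive bound
\begin{gather}
I_d(f)^2=\sum_{r=0}^{d}c_r\,I_{2r}(f\otimes_{d-r}f),\qquad
c_r=(d-r)!\binom{d}{r}^2,  \label{prod}\\
\|I_d(f)\|_4\leq 3^{d/2}\,\|I_d(f)\|_2.  \label{hyper}
\end{gather}

Let $L^2_{\pi}(\HH,X)$ be the Hilbert space of $\sigma(X)$-measurable,
square-integrable, $\HH$-valued random variables $v$ that are
\textit{adapted}, in the sense that $(v,\pi_sh)$ is $\F_s$-measurable for all
$s$ and $h$. The orthogonal projection onto it is written
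$proj\{\,\cdot\mid L^2_{\pi}(\HH,X)\}$. The next statement is the Clark-Ocone
formula, in the abstract form due to Wu and to \"{U}st\"{u}nel and Zakai. It
serves to identify the random variable in (\ref{CV}) below as a quadratic
variation. A proof is included in the Appendix.

\begin{proposition}[{see \protect\cite{Wu,UZ}}]
\label{P:CO}
Let $F=I_d(f)$ and $u=proj\{DF\mid L^2_{\pi}(\HH,X)\}$. The martingale
$M_s=\E[F\mid\F_s]$ has a continuous version, with quadratic variation
$\langle M\rangle_s=\|\pi_su\|^2$.
\end{proposition}

\subsection{Stable convergence and martingales}

\textbf{Definition II --} Let $\U$ be a $\sigma$-field and let $Y\geq0$ be
$\U$-measurable. A sequence $F_n$ \textit{converges $\U$-stably to the mixture
$N(0,Y)$} if
\[
\E[\zeta e^{i\lambda F_n}]\rightarrow\E[\zeta e^{-\lambda^2Y/2}]
\]
for all $\lambda\in\mathbb{R}$ and all bounded, complex, $\U$-measurable
$\zeta$.

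\bigskip

Such a convergence will be obtained from the following estimate.

\begin{lemma}
\label{L:ito}
Let $M$ be a continuous square-integrable martingale, let $t\in[0,1]$, and let
$S\geq0$ be $\F_t$-measurable. For every $\lambda\in\mathbb{R}$,
\[
\Big|\E[e^{i\lambda(M_1-M_t)}\mid\F_t]-e^{-\lambda^2S/2}\Big|
\leq\frac{\lambda^2}{2}\,
\E\Big[\,\big|\langle M\rangle_1-\langle M\rangle_t-S\big|\ \Big|\ \F_t\Big].
\]
\end{lemma}

\begin{proof}
For $s\geq t$, put $B_s=\langle M\rangle_s-\langle M\rangle_t-S$ and
$\Phi_s=\exp\big(i\lambda(M_s-M_t)-\frac{\lambda^2}{2}B_s^-\big)$. Then
$|\Phi|\leq1$, $\Phi_t=e^{-\lambda^2S/2}$, and $B^+$ increases from $B_t^+=0$.
As $B^-=B^+-B$, It\^{o}'s formula gives
$d\Phi=i\lambda\Phi\,dM-\frac{\lambda^2}{2}\Phi\,dB^+$. Hence
$|\E[\Phi_1\mid\F_t]-\Phi_t|\leq\frac{\lambda^2}{2}\E[B_1^+\mid\F_t]$. It
remains to note that
$|e^{i\lambda(M_1-M_t)}-\Phi_1|\leq\frac{\lambda^2}{2}B_1^-$.
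\end{proof}

\section{Main results}

\subsection{Statements}

Let $f\in\HH^{\odot d}$, $\pi\in\mathcal{R}(\HH)$, $s\in[0,1]$, and let
$(e_i)$ be an orthonormal basis of $\HH^{\otimes(d-r)}$. The
\textit{generalized contraction} of \cite{PT} is
\begin{equation}
f\otimes_{d-r}^{\pi,s}f
=\sum_i\langle f,Q_se_i\rangle_{\HH^{\otimes(d-r)}}\otimes
\langle f,Q_se_i\rangle_{\HH^{\otimes(d-r)}}
=A_rQ_sA_r^{\ast}\ \in\ \HH^{\otimes 2r}.  \label{gen}
\end{equation}

\begin{theorem}[{Peccati and Taqqu \protect\cite[Theorem 11]{PT}}]
\label{T:Main}
For each $n\geq1$, let $X_n$ be an isonormal Gaussian process over $\HH_n$,
let $\pi_n\in\mathcal{R}(\HH_n)$ and $t_n\in[0,1]$, and write
$\G_n=\F_{t_n}^{\pi_n}(X_n)$. Let $\U_n$ be $\sigma$-fields with
$\U_n\subseteq\U_{n+1}\cap\G_n$, and put $\U^{\ast}=\vee_n\U_n$. Fix $d\geq2$
and let $F_n=I_d^{X_n}(f_n)$, with $f_n\in\HH_n^{\odot d}$. Assume that
\begin{equation}
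\E[F_n\mid\G_n]\rightarrow0\ \text{ in }L^2(\mathbb{P})
\qquad\text{and}\qquad
\E[F_n^2\mid\G_n]\toP Y,  \label{HYP}
\end{equation}
where $Y\geq0$ is a finite $\U^{\ast}$-measurable random variable.

\begin{enumerate}
\item With a remainder $o_{\mathbb{P}}(1)$ that tends to zero in probability,
\[
\E[F_n^2\mid\G_n]=d!\,\|f_n\|^2+\sum_{r=1}^{d-1}(d-r)!\binom{d}{r}^2
I_{2r}^{X_n}\Big[\pi_{n,t_n}^{\otimes2r}
\big(f_n\otimes_{d-r}^{\pi_n,t_n}f_n\big)\Big]+o_{\mathbb{P}}(1).
\]

\item Assume in addition that, for $r=1,\dots,d-1$,
\begin{equation}
\Big\|\big(\pi_{n,1}^{\otimes2r}-\pi_{n,t_n}^{\otimes2r}\big)
\big(f_n\otimes_{d-r}^{\pi_n,t_n}f_n\big)\Big\|\rightarrow0.  \label{CON}
\end{equation}
Then
\begin{gather}
\big\|proj\{D_{X_n}F_n\mid L^2_{\pi_n}(\HH_n,X_n)\}\big\|^2\toP Y,
\label{CV}\\
\E[e^{i\lambda F_n}\mid\G_n]\toP e^{-\lambda^2Y/2}
\quad\text{for every }\lambda\in\mathbb{R},  \label{CF}
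\end{gather}
and $F_n$ converges $\U^{\ast}$-stably to the mixture $N(0,Y)$.
\end{enumerate}
\end{theorem}

\textbf{Remarks --} (a) Point 2 is stated in \cite{PT} for absolutely
continuous resolutions, with the remark that a change of time reduces the
general case to that one. The distinction plays no role here.

(b) The proof is quantitative: see (\ref{key}) below.

(c) The choice $t_n=0$, $Y=1$ gives the sufficiency of the contraction
condition in Theorem \ref{T:NP}. The converse implications for $d=2$ form a
separate result, \cite[Theorem 12]{PT}, which we do not discuss.

\subsection{Proof of Theorem \protect\ref{T:Main}}

We drop the index $n$. Thus $F=I_d(f)$, $t=t_n$ and $\G_n=\F_t$. Let $u$ and
$M_s=I_d(P_sf)$ be as in Proposition \ref{P:CO}, and put
$V_s=\langle M\rangle_s$, so that $V_1=\|u\|^2$. Since $M^2-V$ is a
martingale, the conditional variance of $F$ satisfies
\begin{equation}
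Z_s:=\E[F^2\mid\F_s]-M_s^2=\E[V_1-V_s\mid\F_s].  \label{Z}
\end{equation}
We write $K_{r,s}=A_rQ_sA_r^{\ast}$ for the self-adjoint operator (\ref{gen}).
The norm in (\ref{CON}) is then
\[
\eta_r=\|K_{r,t}-P_tK_{r,t}P_t\|.
\]

\begin{lemma}
\label{L:exp}
For every $s\in[0,1]$,
\[
Z_s=d!\,\|Q_sf\|^2+\sum_{r=1}^{d-1}c_r\,I_{2r}(P_sK_{r,s}P_s).
\]
\end{lemma}

\begin{proof}
By (\ref{prod}) and (\ref{cond}),
\[
\E[F^2\mid\F_s]=\sum_{r=0}^{d}c_r\,I_{2r}(P_sA_rA_r^{\ast}P_s),\qquad
M_s^2=\sum_{r=0}^{d}c_r\,I_{2r}(P_sA_rP_sA_r^{\ast}P_s),
\]
because the kernel $P_sf$ of $M_s$ defines the operators $P_sA_rP_s$. Subtract
the second identity from the first. The term $r=d$ vanishes, and the term
$r=0$ is $d!\,\|Q_sf\|^2$.
\end{proof}

\bigskip

The next lemma shows that the hypothesis (\ref{CON}), made at the single time
$t$, controls all later times.

\begin{lemma}
\label{L:op}
One has
\[
\varepsilon:=\sup_{s\in[t,1]}\big\|Z_s-\E[Z_s\mid\F_t]\big\|_2
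\leq C_d\,\|f\|\sum_{r=1}^{d-1}\sqrt{\eta_r}.
\]
\end{lemma}

\begin{proof}
Let $s\geq t$. By Lemma \ref{L:exp}, (\ref{nest}) and (\ref{cond}),
\[
Z_s-\E[Z_s\mid\F_t]
=\sum_{r=1}^{d-1}c_r\,I_{2r}\big(P_s(K_{r,s}-P_tK_{r,s}P_t)P_s\big),
\]
so it suffices to bound $\|K_{r,s}-P_tK_{r,s}P_t\|$. Fix $r$ and omit it from
the notation. We have $K_s-P_tK_sP_t=Q_tK_s+P_t(Q_tK_s)^{\ast}$, and
$Q_tK_s=(Q_tAQ_t)Q_sA^{\ast}$ by (\ref{nest}). Therefore
\[
\|K_s-P_tK_sP_t\|\leq2\,\|Q_tK_s\|\leq2\,\|Q_tAQ_t\|_{\op}\,\|f\|.
\]
Finally,
\[
\|Q_tAQ_t\|_{\op}^2=\|Q_tK_tQ_t\|_{\op}
=\|Q_t(K_t-P_tK_tP_t)Q_t\|_{\op}\leq\eta_r,
\]
which gives the claim.
\end{proof}

\bigskip

We now pass from the conditional variances to the quadratic variation.

\begin{lemma}
\label{L:energy}
With $\varepsilon$ as in Lemma \ref{L:op},
$\ \|V_1-V_t-Z_t\|_2^2\leq C_d\,\varepsilon\,\E F^2$.
\end{lemma}

\begin{proof}
Let $\theta=\E[V_1-V_t]\leq\E F^2$ and $m\geq1$. Since $s\mapsto\E V_s$ is
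continuous, there are times $t=s_0\leq\dots\leq s_m=1$ such that each
increment $\Delta_j=V_{s_j}-V_{s_{j-1}}$ has mean $\theta/m$. The
Burkholder-Davis-Gundy and Doob inequalities \cite{RY} give
$\E\Delta_j^2\leq C\,\E(M_{s_j}-M_{s_{j-1}})^4$, with $C$ universal. As
$M_{s_j}-M_{s_{j-1}}$ is a multiple integral of order $d$ with variance
$\theta/m$, (\ref{hyper}) yields $\|\Delta_j\|_2\leq C_d\,\theta/m$.

Put $\xi_j=\Delta_j-\E[\Delta_j\mid\F_t]$. This variable is
$\F_{s_j}$-measurable, and $\|\xi_j\|_2\leq\|\Delta_j\|_2$. By (\ref{Z}),
\[
\sum_{j}\xi_j=V_1-V_t-Z_t,\qquad
\E\Big[\sum_{k>j}\xi_k\ \Big|\ \F_{s_j}\Big]=Z_{s_j}-\E[Z_{s_j}\mid\F_t].
\]
Expanding the square and using the Cauchy-Schwarz inequality, we get
\[
\|V_1-V_t-Z_t\|_2^2
=\sum_j\E\xi_j^2+2\sum_j\E\Big[\xi_j\big(Z_{s_j}-\E[Z_{s_j}\mid\F_t]\big)\Big]
\leq\frac{C_d^2\,\theta^2}{m}+2C_d\,\theta\,\varepsilon.
\]
Let $m\to\infty$.
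\end{proof}

\bigskip

(\textit{Proof of Theorem \ref{T:Main}-1}) Apply Lemma \ref{L:exp} with $s=t$.
Since $\E[F^2\mid\F_t]=Z_t+M_t^2$ and $d!\,\|Q_tf\|^2=d!\,\|f\|^2-\E M_t^2$,
the remainder is exactly $M_t^2-\E M_t^2$. By (\ref{HYP}), it tends to zero in
$L^1(\mathbb{P})$.

\bigskip

(\textit{Proof of Theorem \ref{T:Main}-2}) First, $\|f\|$ stays bounded as
$n\to\infty$. Indeed, $S=\E[F^2\mid\F_t]$ satisfies
$\E S^2\leq\E F^4\leq9^d(\E S)^2$ by (\ref{hyper}), so the Paley-Zygmund
inequality gives $\mathbb{P}(S\geq\E S/2)\geq9^{-d}/4$. As $S$ is tight by
(\ref{HYP}), its mean $d!\,\|f\|^2$ is bounded. Lemmas \ref{L:op} and
\ref{L:energy}, together with (\ref{CON}), now give
\begin{equation}
\|V_1-V_t-Z_t\|_2^2\leq C_d\,\|f\|^3\sum_{r=1}^{d-1}\sqrt{\eta_r}
\ \longrightarrow\ 0.  \label{key}
\end{equation}
By (\ref{HYP}), $\E V_t=\E M_t^2\to0$ and $Z_t\toP Y$. Hence
$\|u\|^2=V_1\toP Y$, which is (\ref{CV}).

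Next, apply Lemma \ref{L:ito} with $Z_t$ in the role of $S$, and multiply by
$e^{i\lambda M_t}$:
\[
\big\|\E[e^{i\lambda F}\mid\F_t]-e^{i\lambda M_t-\lambda^2Z_t/2}\big\|_1
\leq\frac{\lambda^2}{2}\,\|V_1-V_t-Z_t\|_1\longrightarrow0.
\]
Since $M_t\toP0$ and $Z_t\toP Y$, this proves (\ref{CF}).

Finally, restore the index $n$ and let $\zeta$ be bounded and
$\U^{\ast}$-measurable. The variables $\zeta_n=\E[\zeta\mid\U_n]$ are
uniformly bounded and $\G_n$-measurable, and they converge to $\zeta$ in
$L^1(\mathbb{P})$. By (\ref{CF}) and bounded convergence,
\[
\E[\zeta e^{i\lambda F_n}]
=\E\big[\zeta_n\,\E[e^{i\lambda F_n}\mid\G_n]\big]+o(1)
\longrightarrow\E[\zeta e^{-\lambda^2Y/2}].\qquad\blacksquare
\]

\section{Appendix}

\textbf{Proof of Proposition \ref{P:CO} --} This is the usual construction of
the It\^{o} integral. Each $X^h_s=X(\pi_sh)$ is a Gaussian process with
continuous variance, whose increments are independent of the past of the
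filtration. It therefore has a version that is a continuous martingale, and
$\langle X^h,X^g\rangle_s=(\pi_sh,g)$.

Call \textit{elementary} a finite sum of terms $\xi(\pi_b-\pi_a)h$, where
$a<b$ and $\xi$ is bounded and $\F_a$-measurable. These sums are dense in
$L^2_{\pi}(\HH,X)$. Indeed, if an adapted $v$ is orthogonal to all of them,
then $s\mapsto(v,\pi_sh)$ is a continuous martingale that starts at $0$ and
has total variation at most $\|v\|\,\|h\|$. It thus vanishes for each $h$, and
$v=0$.

For elementary $v$, let $J_s(v)$ be the corresponding sum of the terms
$\xi(X^h_{b\wedge s}-X^h_{a\wedge s})$. This is a continuous martingale with
quadratic variation $\|\pi_sv\|^2$. Gaussian integration by parts in the
direction $(\pi_b-\pi_a)h$, on which $\xi$ does not depend, gives
$\E[FJ_1(v)]=\E(DF,v)$. By density and Doob's inequality, $J$ extends to
$L^2_{\pi}(\HH,X)$ with the same properties, and $J_1$ is a linear isometry.

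By the definition of $u$, the centered variable $G=F-J_1(u)$ satisfies
$\E[GJ_1(v)]=\E(DF-u,v)=0$ for all adapted $v$. The range of $J_1$ is closed,
so it contains the square-integrable It\^{o} integrals with respect to each
$X^h$, among them $e^{X(h)-\|h\|^2/2}-1$. Thus $G$ is orthogonal to every
$e^{X(h)}$. These variables are total in $L^2(\sigma(X))$, whence $G=0$ and
$M_s=J_s(u)$. $\ \blacksquare$

\end{document}
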